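\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}

\title{Counting Composites with Two Strong Liars\\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An odd composite number always passes the strong probable primality test to the
bases $\pm1$. Bach and Shallue showed that the number of $n\le x$ that pass to
no other base is asymptotic to $e^{-\gamma}x/\log\log\log x$. We give a short
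proof, which also supplies an error term. It assumes only the estimates of
Chebyshev and Mertens and the unique factorization of ideals. Brun's sieve, the
Brun--Titchmarsh inequality and the prime number theorem for arithmetic
progressions are replaced by three crude bounds, each proved in full.
\end{abstract}

\section{Introduction}

The strong probable primality test tries to expose a composite number by
raising a chosen base to certain powers. The bases for which the attempt fails
are known as strong liars.

\begin{definition}
For an odd composite $n$, write $n-1=2^kn'$ with $n'$ odd. The set $S(n)$ of
\emph{strong liars} consists of the residues $a$ modulo $n$ with
$$
a^{n'}\equiv 1 \pmod n \qquad\text{or}\qquad
a^{2^in'}\equiv -1 \pmod n \ \text{ for some } 0\le i<k .
$$
\end{definition}

In what follows $p$ is a prime, $r$ is an odd prime, $\varphi$ is Euler's
function and $\gamma$ is Euler's constant. Logarithms are natural, $x$ is
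large, and all implied constants are absolute. In particular, they do not
depend on $r$.

Since $\pm1\in S(n)$, the test is at its best when $|S(n)|=2$. Bach and Shallue
\cite[Theorem 4.3]{BS} determined asymptotically how often this happens. We
reprove their theorem in the following slightly sharper form.

\begin{theorem*}
The number of odd composite $n\le x$ with $|S(n)|=2$ is
$$
\frac{e^{-\gamma}x}{\log\log\log x}
\left(1+O\left(\frac{\log\log\log\log x}{\log\log\log x}\right)\right).
$$
\end{theorem*}

\noindent
(Extending the definition of $S(n)$ to odd primes, as in \cite{BS}, adds only
$n=3$ to the count.)

Results of this shape begin with Erd\H{o}s \cite{Erd48}, who found the same
main term for the cyclic numbers, those with $\gcd(n,\varphi(n))=1$. Erd\H{o}s
and Pomerance \cite{EP} noted an analogue for Fermat liars. For cyclic numbers,
Begunts \cite{Beg} obtained an error term like the one above, and Pollack
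\cite{Pol} a full asymptotic expansion; see also \cite[pp.\ 387--389]{MV} and
\cite{Stu}.

The proof in \cite{BS} follows Erd\H{o}s and sorts $n$ into three ranges by the
least prime factor of $n'$. It calls on Monier's formula for $|S(n)|$, Brun's
sieve, the Brun--Titchmarsh inequality and the Siegel--Walfisz theorem. The
shortest alternative we know is to adapt the opening of Pollack's argument
\cite[Section 3.1]{Pol}. That route rests on the fundamental lemma of the sieve
and on the estimate
\begin{equation}\label{eq:NP}
\sum_{\substack{p\le x\\ p\equiv 1\ (r)}}\frac1p
=\frac{\log\log x}{r-1}+O\left(\frac{\log r}{r}\right)
\end{equation}
of Norton \cite{Nor} and Pomerance \cite{Pom}, which draws on the theory of
primes in progressions with a varying modulus.

We keep the underlying idea of Erd\H{o}s, and we use two cutoffs as Pollack
does. Up to a small error, the $n$ to be counted are those for which $n-1$ has
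no odd prime factor below about $\log\log x$, and Mertens' theorem counts
these. The simplification comes from noticing how little of \eqref{eq:NP} is
needed. In the lower bound we can afford to lose an additive $O(\log r)$, and
what remains follows from counting the points of one box in the $r$th
cyclotomic field. In the upper bound we can afford to lose a factor $\log r$,
and what remains follows from the size of one binomial coefficient. A short
computation with $\log n=\sum_{m\mid n}\Lambda(m)$ takes the place of Brun's
sieve. The techniques behind these steps are old, and each is credited where it
appears.

\section{Facts about strong liars}

Call an odd prime $r$ an \emph{obstruction} for $n$ if $r\mid n-1$ and $n$ has
a prime factor $p\equiv1\pmod r$. The criterion below is equivalent to
\cite[Proposition 2.4]{BS}, where it is deduced from Monier's formula
\cite{Mon}. It is as quick to check it directly.

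\begin{proposition}\label{prop:two}
An odd composite $n$ has $|S(n)|=2$ if and only if it has no obstruction and
has a prime factor congruent to $3$ modulo $4$.
\end{proposition}

\begin{proof}
As $n'$ is coprime to $n$, the obstructions are exactly the primes dividing
$\gcd(n',\varphi(n))$. If $r$ is one of them, a unit of order $r$ satisfies
$a^{n'}\equiv1$ and is a third liar. If every prime factor of $n$ is $1$ modulo
$4$, then $k\ge2$ and $-1$ has a square root $a$ modulo $n$. This satisfies
$a^{2n'}\equiv-1$ and is again a third liar.

Conversely, suppose both conditions hold. Then $-1$ is not a square modulo $n$,
so every liar has $a^{n'}\equiv\pm1=(\pm1)^{n'}$. Since
$\gcd(n',\varphi(n))=1$, the map $a\mapsto a^{n'}$ is injective on units, and
so $a\equiv\pm1$.
\end{proof}

\section{Preliminaries}

From analytic number theory we quote only the estimates of Chebyshev and
Mertens \cite[Section 2.2]{MV}: for $t\ge2$,
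$$
\psi(t)=\sum_{m\le t}\Lambda(m)\ll t,\qquad
\pi(t)\ll\frac{t}{\log t},\qquad
\prod_{p\le t}\left(1-\frac1p\right)
=\frac{e^{-\gamma}}{\log t}\left(1+O\left(\frac1{\log t}\right)\right).
$$
Throughout this section $s=1+1/\log x$, so that $\log x\le\zeta(s)\le1+\log x$.

The first lemma is a simple case of a method of Hall \cite{Hall} and of
Halberstam and Richert \cite{HR}.

\begin{lemma}\label{lem:sieve}
For any set $\cP$ of primes, the number of $n\le x$ with no prime factor in
$\cP$ is
$$
\ll x\prod_{p\in\cP}(1-p^{-s}).
$$
\end{lemma}

\begin{proof}
The set $\cN$ of these $n$ is closed under taking divisors. Each $n\in\cN$ has
$$
\log x=\log n+\log(x/n)\le\sum_{m\mid n}\Lambda(n/m)+\frac xn .
$$
Sum over $n$, and note that $1/m\le e\,m^{-s}$ for $m\le x$. This gives
$$
|\cN|\log x\le\sum_{m\in\cN}\left(\psi\left(\frac xm\right)+\frac xm\right)
\ll x\sum_{m\in\cN}m^{-s}\le x\,\zeta(s)\prod_{p\in\cP}(1-p^{-s}),
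$$
and $\zeta(s)\ll\log x$.
\end{proof}

\begin{corollary}\label{cor:four}
The number of $n\le x$ with no prime factor $p\equiv3\pmod4$ is
$\ll x/\sqrt{\log x}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:sieve}. By Euler's products for the two series below,
\[
\prod_{p\equiv3\ (4)}(1-p^{-s})^2
\le\prod_{p\equiv3\ (4)}\frac{1-p^{-s}}{1+p^{-s}}
=\frac{1-3^{-s}+5^{-s}-\cdots}{1+3^{-s}+5^{-s}+\cdots}
\le\frac2{\zeta(s)}\le\frac2{\log x}. \qedhere
\]
\end{proof}

Next we need many primes $p\equiv1\pmod r$. Extracting them from the zeta
function of a cyclotomic field is classical; see \cite{FLM} for a precise
study, by way of this function, of the $n$ with $r\nmid\varphi(n)$. Here a
rough lower bound for the number of ideals is enough, because we take an
$(r-1)$st root at the end. We obtain it by the familiar device of telling
algebraic integers apart by the norm of their difference, as in \cite{Len}.

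We use these textbook facts about a number field $K$ of degree $d$
\cite[Chapters 2 and 3]{Mar}. Nonzero ideals of its ring of integers factor
uniquely into prime ideals. The norm $N$ is multiplicative, and
$N((\alpha))=\prod_\sigma|\sigma\alpha|$, where $\sigma$ runs over the $d$
embeddings of $K$ in $\mathbb C$. At most $d$ prime ideals lie over a given
$p$, and the norm of each is a power of $p$.

\begin{lemma}\label{lem:small}
The number of $n\le x$ with no prime factor $p\equiv1\pmod r$ is
$\ll rx(\log x)^{-1/r}$.
\end{lemma}

\begin{proof}
Let $K=\Q(\omega)$, where $\omega$ is a primitive $r$th root of unity. It has
degree $d=r-1$ and basis $\omega,\dots,\omega^d$. Let $I(t)$ be the number of
nonzero ideals of norm at most $t$. For an integer $m\ge1$, consider the $m^d$
distinct numbers
$$
2rm+b_1\omega+\dots+b_d\omega^d,\qquad b_j\in\{0,1,\dots,m-1\}.
$$
Any two of them, $\alpha\ne\beta$, satisfy
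$$
0<|\sigma(\alpha-\beta)|<rm<|\sigma\alpha|<3rm\qquad\text{for every }\sigma .
$$
Comparing norms shows that $\alpha$ does not divide $\alpha-\beta$, so
$(\alpha)\ne(\beta)$. Hence $I((3rm)^d)\ge m^d$. It follows that
$I(t)\ge t/(6r)^d$ for all $t\ge1$: take $m=\lfloor t^{1/d}/(3r)\rfloor$ if
$t\ge(6r)^d$, and count the unit ideal otherwise. Therefore
$$
\prod_{\fp}\left(1-(N\fp)^{-s}\right)^{-1}
=\sum_{\mathfrak a}(N\mathfrak a)^{-s}
=s\int_1^\infty\frac{I(t)}{t^{s+1}}\,{\rm d}t\ge\frac{\log x}{(6r)^d}.
$$

If $\fp$ lies over $p\ne r$, then $\omega$ has order $r$ modulo $\fp$, since
$1+\omega+\dots+\omega^{r-1}=0$ rules out $\omega\equiv1$. Thus
$r\mid N\fp-1$, and so $N\fp\ge p^2$ unless $p\equiv1\pmod r$. The product over
$\fp$ is therefore at most the $d$th power of
$$
\left(1-\frac1r\right)^{-1}\zeta(2)\prod_{p\equiv1\ (r)}(1-p^{-s})^{-1}.
$$
Taking $d$th roots, we get
$$
\prod_{p\equiv1\ (r)}(1-p^{-s})\ll r(\log x)^{-1/d}\le r(\log x)^{-1/r},
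$$
and Lemma \ref{lem:sieve} completes the proof.
\end{proof}

Finally, there are not too many primes $p\equiv1\pmod r$. The argument is
Chebyshev's, in the form that Erd\H{o}s \cite{Erd35} devised for arithmetic
progressions.

\begin{lemma}\label{lem:large}
We have
$$
\sum_{\substack{p\le x\\ p\equiv1\ (r)}}\frac1p\ll\frac{\log r}{r}\log\log x .
$$
\end{lemma}

\begin{proof}
For an integer $m\ge1$, put
$$
B=\frac{r^m(1+r)(1+2r)\cdots(1+mr)}{m!}\le r^{3m}.
$$
This is an integer. Indeed, a prime power $q$ coprime to $r$ divides at least
$\lfloor m/q\rfloor$ of the factors $1+jr$ and exactly $\lfloor m/q\rfloor$ of
$1,\dots,m$, while the exponent of $r$ in $m!$ is less than $m$.

A prime $p=1+jr$ with $m/2<j\le m$ exceeds $mr/2\ge3m/2$, so it does not divide
$m!$ and must divide $B$. There are thus at most $3m\log r/\log(3m/2)$ such
primes, and their reciprocals total at most
$$
\frac{6\log r}{r\log(3m/2)} .
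$$
For $m=2^i$ this is $\ll(\log r)/(r(i+1))$. Now sum over
$0\le i\le\log x/\log2$.
\end{proof}

\section{Two strong liars}

Let $\cT$ be the set of odd composite $n\le x$ with $|S(n)|=2$. Let $\cR(w)$ be
the set of odd $n\le x$ with $n\not\equiv1\pmod r$ for every odd prime
$r\le w$. Put
$$
L=\log\log x,\qquad y=\frac{L}{3\log L},\qquad z=L(\log L)^3 .
$$
We show that, apart from few exceptions, $\cT$ lies between $\cR(z)$ and
$\cR(y)$.

\begin{lemma}\label{lem:upper}
We have $|\cT\setminus\cR(y)|\ll x/L$.
\end{lemma}

\begin{proof}
If $n\in\cT\setminus\cR(y)$, then some $r\le y$ divides $n-1$. By Proposition
\ref{prop:two} this $r$ is not an obstruction, so $n$ has no prime factor
$p\equiv1\pmod r$. Since $(\log x)^{-1/r}\le e^{-L/y}=L^{-3}$, Lemma
\ref{lem:small} bounds the number of such $n$ by a constant times
\[
\sum_{r\le y}\frac{rx}{L^3}\le\frac{y^2x}{L^3}\le\frac xL. \qedhere
\]
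\end{proof}

\begin{lemma}\label{lem:lower}
We have $|\cR(z)\setminus\cT|\ll x/(\log L)^2$.
\end{lemma}

\begin{proof}
By Chebyshev's bound and Corollary \ref{cor:four}, only $O(x/\sqrt{\log x})$
integers $n\le x$ are prime or lack a prime factor congruent to $3$ modulo $4$.
By Proposition \ref{prop:two}, every other $n\in\cR(z)\setminus\cT$ is a
composite with an obstruction $r$, and necessarily $r>z$. Such an $n$ is
congruent to $1$ modulo $r$, as is one of its prime factors $p$, so
$n=p(1+jr)$ with $1\le j\le x/(pr)$. By Lemma \ref{lem:large}, the number of
these $n$ is at most
\[
\sum_{r>z}\ \sum_{\substack{p\le x\\ p\equiv1\ (r)}}\frac{x}{pr}
\ll xL\sum_{r>z}\frac{\log r}{r^2}
\ll\frac{xL\log z}{z}\ll\frac{x}{(\log L)^2}. \qedhere
\]
\end{proof}

We can now prove the theorem of the introduction.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eq:main}
|\cT|=\frac{e^{-\gamma}x}{\log L}
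\left(1+O\left(\frac{\log\log L}{\log L}\right)\right).
\end{equation}
\end{theorem}

\begin{proof}
The set $\cR(w)$ is formed by deleting one residue class for each prime
$p\le w$, namely $0$ for $p=2$ and $1$ for odd $p$. By inclusion--exclusion,
$$
|\cR(w)|=x\prod_{p\le w}\left(1-\frac1p\right)+O(2^w).
$$
For both $w=y$ and $w=z$ we have $2^w\le\sqrt x$ and
$\log w=\log L+O(\log\log L)$. By Mertens' theorem, $|\cR(y)|$ and $|\cR(z)|$
are therefore both given by the right side of \eqref{eq:main}. So is $|\cT|$,
since Lemmas \ref{lem:upper} and \ref{lem:lower} yield
\[
|\cR(z)|-O\left(\frac{x}{(\log L)^2}\right)\le|\cT|
\le|\cR(y)|+O\left(\frac xL\right). \qedhere
\]
\end{proof}

\section{Conclusions and future work}

Lemmas \ref{lem:small} and \ref{lem:large} also give the theorem of Erd\H{o}s
on cyclic numbers, with the error term of Begunts. A cyclic $n>2$ is odd, and
if $r\mid n$ then $n$ has no prime factor $p\equiv1\pmod r$. The sum in Lemma
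\ref{lem:upper} thus bounds the cyclic $n\le x$ with a prime factor up to $y$.
A noncyclic $n$ with no prime factor up to $z$ is divisible by $r^2$ or by
$pr$, where $r>z$ and $p\equiv1\pmod r$. The first case accounts for $O(x/z)$
integers $n\le x$, and the sum in Lemma \ref{lem:lower} bounds the second. One
finishes as in Theorem \ref{thm:main}, deleting the class $0$ for every prime.

The error in \eqref{eq:main} comes from the primes $r$ between $y$ and $z$,
which the proof never examines. Pollack's expansion for cyclic numbers is
obtained by treating such primes with care. It is natural to ask for the
corresponding expansion of $|\cT|$, and for how much of it can be reached
without \eqref{eq:NP}.

\begin{thebibliography}{99}

\bibitem{BS}
E.~Bach and A.~Shallue, \emph{Counting composites with two strong liars},
Math. Comp. \textbf{84} (2015), 3069--3089. Numbering follows arXiv:1308.0880.

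\bibitem{Beg}
A.~V. Begunts, \emph{On an asymptotic formula for $F_1(x)$}, Moscow Univ. Math.
Bull. \textbf{56} (2001), no.~5, 37--39.

\bibitem{Erd35}
P.~Erd\H{o}s, \emph{\"Uber die Primzahlen gewisser arithmetischer Reihen},
Math. Z. \textbf{39} (1935), 473--491.

\bibitem{Erd48}
P.~Erd\H{o}s, \emph{Some asymptotic formulas in number theory}, J. Indian Math.
Soc. (N.S.) \textbf{12} (1948), 75--78.

\bibitem{EP}
P.~Erd\H{o}s and C.~Pomerance, \emph{On the number of false witnesses for a
composite number}, Math. Comp. \textbf{46} (1986), 259--279.

\bibitem{FLM}
K.~Ford, F.~Luca and P.~Moree, \emph{Values of the Euler $\varphi$-function not
divisible by a given odd prime, and the distribution of Euler--Kronecker
constants for cyclotomic fields}, Math. Comp. \textbf{83} (2014), 1447--1476.

\bibitem{HR}
H.~Halberstam and H.-E. Richert, \emph{On a result of R.~R. Hall}, J. Number
Theory \textbf{11} (1979), 76--89.

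\bibitem{Hall}
R.~R. Hall, \emph{Halving an estimate obtained from Selberg's upper bound
method}, Acta Arith. \textbf{25} (1974), 347--351.

\bibitem{Len}
H.~W. Lenstra, Jr., \emph{Codes from algebraic number fields}, Mathematics and
Computer Science II, CWI Monographs 4, North-Holland, 1986, pp.~95--104.

\bibitem{Mar}
D.~A. Marcus, \emph{Number Fields}, Springer, New York, 1977.

\bibitem{Mon}
L.~Monier, \emph{Evaluation and comparison of two efficient probabilistic
primality testing algorithms}, Theoret. Comput. Sci. \textbf{12} (1980),
97--108.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I.
Classical Theory}, Cambridge University Press, 2007.

\bibitem{Nor}
K.~K. Norton, \emph{On the number of restricted prime factors of an integer.
I}, Illinois J. Math. \textbf{20} (1976), 681--705.

\bibitem{Pol}
P.~Pollack, \emph{Numbers which are orders only of cyclic groups}, Proc. Amer.
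Math. Soc. \textbf{150} (2022), 515--524.

\bibitem{Pom}
C.~Pomerance, \emph{On the distribution of amicable numbers}, J. Reine Angew.
Math. \textbf{293/294} (1977), 217--222.

\bibitem{Stu}
J.~Stucky, \emph{The distribution of $\gcd(n,\phi(n))$}, arXiv:2402.13997.

\end{thebibliography}

\end{document}
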